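\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}

\title{The stability of critical bootstrap percolation on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $2\le r\le d-2$, the $r$-neighbour bootstrap process on the $d$-regular tree has a discontinuous phase transition: at the critical density a given vertex escapes infection with positive probability, while at any higher density no vertex does. It has been asked whether there are exceptional times at which the whole tree is infected, if the critical initial set is resampled in continuous time. We prove that there are none, contrary to the predicted answer. We also show that the times at which the fate of a given vertex changes form a set of Hausdorff dimension $1/2$.

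For the same process on a random $d$-regular graph, we prove that percolation is noise stable with probability tending to $1$. This answers a question of Bartha and Pete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a random system is held exactly at its critical point, and that its microscopic variables are refreshed independently as time passes. A property that is almost sure at each fixed time may nevertheless fail on a random set of `exceptional' times. This possibility is particularly striking when the phase transition is discontinuous, since an exceptional time is then an instant at which a structure of positive density disappears completely. A basic example of such a transition is provided by bootstrap percolation on a tree, which is closely related to the emergence of the $k$-core in a random graph~\cite{PSW}, and is used as a mean-field model of jamming and of the glass transition~\cite{SLC,SBT}.

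In this paper we prove that this transition has no exceptional times, and we determine the rate at which the final state of the process changes. We also settle the corresponding question about noise stability on random regular graphs. The process is the following one, which is due to Chalupa, Leath and Reich~\cite{CLR}.

\begin{definition}
Let $G$ be a graph, let $r\ge1$, and let $A\subset V(G)$. The vertices of $A$ are called \emph{infected}, and the others \emph{healthy}. Put $A^{(0)}=A$ and
$$A^{(j+1)}=A^{(j)}\cup\big\{v\in V(G): v\text{ has at least $r$ neighbours in }A^{(j)}\big\}$$
for $j\ge0$. The \emph{closure} of $A$ is $[A]=\bigcup_j A^{(j)}$, and $A$ \emph{percolates} if $[A]=V(G)$.
\end{definition}

Let $T_d$ be the $d$-regular tree, let $o$ be one of its vertices, and let $A$ contain each vertex independently with probability $p$. If $2\le r\le d-2$, then there is a constant $p_*=p_*(d,r)\in(0,1)$ such that $A$ almost surely percolates when $p>p_*$, whereas
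$$\P\big(o\notin[A]\big)>0\qquad\text{when }p=p_*;$$
see~\cite{CLR} and Balogh, Peres and Pete~\cite{BPP}. Further properties of this process were established by Fontes and Schonmann~\cite{FS} and by Biskup and Schonmann~\cite{BS}.

In the \emph{dynamical} version of the model, each vertex carries an independent Poisson clock of rate $1$. When its clock rings, the vertex becomes infected with probability $p$ and healthy otherwise. We write $(A_t)_{t\in\R}$ for the stationary, right-continuous process so obtained. We emphasize that the closure $[A_t]$ is computed afresh for each $t$.

The study of exceptional times in percolation was begun by H\"aggstr\"om, Peres and Steif~\cite{HPS}, who showed, among other things, that critical percolation on a regular tree never has an infinite cluster. (This deals with the case $r=d-1$ of our model, in which the transition is continuous.) On the triangular lattice exceptional times do exist, by a theorem of Schramm and Steif~\cite{SS}, and their dimension was found by Garban, Pete and Schramm~\cite{GPS}. The earlier work closest to our setting is that of Peres, Schramm and Steif~\cite{PSS}, who studied ordinary percolation on graphs that have an infinite cluster at criticality. They showed that this cluster disappears at exceptional times on some such graphs, and not on others.

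The question of what happens for bootstrap percolation on $T_d$ was recorded in 2015 by Bartha and Pete~\cite[Section~1]{BaP}, who report that it had been raised independently by several people. On the basis of preliminary work with Biskup, they were inclined to believe that exceptional times exist. Our main theorem says that they do not.

\begin{theorem}\label{thm:main}
Let $2\le r\le d-2$, and consider dynamical $r$-neighbour bootstrap percolation on $T_d$ with $p=p_*$. Almost surely, there is no $t\in\R$ for which $A_t$ percolates.
\end{theorem}

Note that the vertices that are infected at some point of a given time interval have density greater than $p_*$, and so they percolate. Thus no single healthy structure survives for any positive length of time; the theorem holds because such structures are replaced as fast as they are destroyed. Moreover, the expected number of pivotal vertices for the event $\{o\in[A]\}$ is infinite, so there is no direct argument from summable influences, as in~\cite[Theorem~1.4]{PSS}.

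Our proof gives sharp quantitative information. Let $Z$ be the boundary of the set $\{t\in\R:o\in[A_t]\}$, that is, the set of times at which the fate of $o$ changes.

\begin{theorem}\label{thm:dim}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{itemize}
\item[$(a)$] $\P\big(Z\cap[0,t]\ne\emptyset\big)=\Theta(\sqrt t)$ for $0<t\le1$.\smallskip
\item[$(b)$] Almost surely, $Z$ has Hausdorff dimension $1/2$.
\end{itemize}
\end{theorem}

\subsection{Random regular graphs}

The finite counterpart of $T_d$ is the uniformly random simple $d$-regular graph $G_{n,d}$ on $n$ vertices, where $dn$ is even. For a finite graph $G$, let $p_c(G)$ be the value of $p$ at which $A$ percolates with probability $1/2$. Balogh and Pittel~\cite{BPi} proved that the transition on $G_{n,d}$ takes place within $O(n^{-1/2})$ of $p_*$. Bartha and Pete~\cite{BaP} deduced that percolation on $G_{n,d}$ is not noise sensitive, in the sense of Benjamini, Kalai and Schramm~\cite{BKS}. They asked~\cite[Question~1.4]{BaP} whether it is in fact noise stable, and whether either conclusion holds for a proportion of graphs tending to $1$. We answer both parts of this question affirmatively.

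\begin{theorem}\label{thm:random}
Let $2\le r\le d-2$. For every $\gamma>0$ there exists $t>0$ such that, with probability tending to $1$ as $n\to\infty$, the graph $G=G_{n,d}$ has the following properties.
\begin{itemize}
\item[$(a)$] $|p_c(G)-p_*|\le\gamma n^{-1/2}$.\smallskip
\item[$(b)$] If $p=p_c(G)$, then\/ $\P\big(\text{exactly one of $A_0$ and $A_t$ percolates}\mid G\big)\le\gamma$.
\end{itemize}
\end{theorem}

Here $A_t$ is obtained from $A_0$ by resampling each vertex with probability $1-e^{-t}$, so part~$(b)$ is precisely noise stability.\footnote{The correlation between the two events has the form $\sum_k w_ke^{-kt}$ for a probability vector $(w_k)$. By Jensen's inequality, part~$(b)$ therefore implies that for \emph{every} fixed $t$ the correlation is bounded away from zero with probability tending to $1$. This is the first part of the question in~\cite{BaP}.}

In Section~\ref{sec:safe} we set up the recursion on the tree, and in Section~\ref{sec:outline} we state our main estimate and explain the ideas behind it. Theorems~\ref{thm:main} and~\ref{thm:dim} are proved in Sections~\ref{sec:gaps}--\ref{sec:proofs}, and Theorem~\ref{thm:random} is proved in Section~\ref{sec:random}.

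\section{Safe vertices and gaps}\label{sec:safe}

Let us fix $2\le r\le d-2$ for the rest of the paper, and set
$$b:=d-1,\qquad \ell:=d-r\qquad\text{and}\qquad q:=1-p,$$
so that $2\le\ell\le b-1$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$ and $r$, and may change from line to line. The same applies to implicit constants. We shall mostly work on the rooted tree in which each vertex has $b$ children.

\begin{definition}
Let $W$ be a set of vertices of the rooted $b$-ary tree. A vertex is \emph{$(W,0)$-safe} if it lies in $W$, and is \emph{$(W,n+1)$-safe} if it lies in $W$ and has at least $\ell$ children that are $(W,n)$-safe. It is \emph{$W$-safe} if it is $(W,n)$-safe for every $n$.
\end{definition}

Thus $v$ is $W$-safe if and only if $v\in W$ and at least $\ell$ children of $v$ are $W$-safe. Equivalently, $v$ is the root of an infinite $\ell$-ary subtree contained in $W$. Each neighbour of $o$ in $T_d$ is the root of a $b$-ary branch, and this gives the following link with bootstrap percolation (cf.~\cite{BPP}).

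\begin{obs}\label{obs:safe}
Let $A\subset V(T_d)$. Then $o\notin[A]$ if and only if $o\notin A$ and at least $\ell+1$ neighbours of $o$ are $A^c$-safe in their branches.
\end{obs}

\begin{proof}
The complement of $[A]$ is the largest subset of $A^c$ that induces a graph of minimum degree at least $d-r+1=\ell+1$. It therefore contains $o$ if and only if $o$ lies in an $(\ell+1)$-regular subtree contained in $A^c$.
\end{proof}

\subsection{The fixed point}

Let $x(q)$ be the probability that the root is $W$-safe, when $W$ contains each vertex independently with probability $q$. Then $x(q)$ is the largest solution in $[0,1]$ of the equation
$$x=qB(x),\qquad\text{where}\qquad B(x):=\P\big(\Bin(b,x)\ge\ell\big).$$
Writing $\pi_j(x):=\P(\Bin(b-2,x)=j)$, we have
\begin{equation}\label{eq:B}
B'(x)=b\binom{b-1}{\ell-1}x^{\ell-1}(1-x)^{b-\ell}\quad\text{and}\quad \frac{B''(x)}{2}=\binom b2\big(\pi_{\ell-2}(x)-\pi_{\ell-1}(x)\big).
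\end{equation}
Set $q_*:=1-p_*$ and $x_*:=x(q_*)$. The following facts are standard.

\begin{lemma}\label{lem:fixed}
We have $0<x_*<q_*<1$. The function $z-q_*B(z)$ is positive on $(0,1]\setminus\{x_*\}$, and has a zero of order exactly two at $x_*$. Moreover, if $q=q_*+\delta$ with $\delta\ge0$, and $0<s\le1-q$, then
\begin{equation}\label{eq:fixed}
0\le1-qB'(x(q))\le C\sqrt\delta\qquad\text{and}\qquad x(q+s)-x(q)\le\frac{Cs}{\sqrt{\delta+s}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(z):=zB'(z)-B(z)$, so that $\psi(0)=0$, $\psi(1)=-1$ and $\psi'(z)=zB''(z)$. By~\eqref{eq:B}, the function $B''$ is first positive and then negative on $(0,1)$. Hence $\psi$ has a unique zero in $(0,1]$, and $\psi'<0$ there.

Now $R(z):=z/B(z)$ satisfies $R'=-\psi/B^2$, so $R$ has a unique minimum on $(0,1]$, at an interior point where $R''>0$. The positive solutions of $z=qB(z)$ are those of $R(z)=q$. The minimum is therefore attained at $x_*$ and is equal to $q_*<R(1)=1$, which proves the first two assertions.

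On $[x_*,1]$ we have $R'(z)=\Theta(z-x_*)$, and $q\mapsto x(q)$ is the inverse of $R$. It follows that $R'(x(q))=\Theta(\sqrt\delta)$. Since $1-qB'(x(q))=B(x(q))R'(x(q))$, and $x'(q)=1/R'(x(q))$ for $\delta>0$, we obtain~\eqref{eq:fixed}.
\end{proof}

\subsection{Gaps}

Until the end of Section~\ref{sec:joint} we consider the dynamical model on the $b$-ary tree with
$$q=q_*+\delta,\qquad\text{where}\qquad 0\le\delta\le p_*/2,$$
and we write $x=x(q)$. Note that $p$ and $x$ are bounded away from $0$ and $1$. It will be important that none of our constants depends on $\delta$. Let $W_t$ be the set of vertices that are healthy at time $t$, and say that $v$ is \emph{safe at time $t$} if it is $W_t$-safe.

\begin{definition}
Given an interval $I\subset\R$, let $W_I:=\bigcup_{t\in I}W_t$. We say that $I$ is a \emph{gap} for $v$ if $v$ is not $W_I$-safe. When no vertex is mentioned, we mean the root.
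\end{definition}

A vertex is unsafe throughout each of its gaps, and a subinterval of a gap is a gap. Conversely, if $v$ is unsafe at time $\tau$, then this is witnessed by finitely many infected vertices, and so $[\tau,\tau+s)$ is a gap for $v$ for some $s>0$.

Each vertex lies in $W_I$ independently, with probability $1-pe^{-q|I|}\le q+|I|$. Hence, by~\eqref{eq:fixed}, if $\tau\in I$ then
\begin{equation}\label{eq:notgap}
\P\big(\text{the root is unsafe at time $\tau$, and $I$ is not a gap}\big)\le\frac{C|I|}{\sqrt{\delta+|I|}}\le C\sqrt{|I|}.
\end{equation}
We shall also need a matching lower bound. Define
$$g(s):=\P\big(\text{the root is safe at time $0$ and unsafe at time $s$}\big).$$
By stationarity, this is unchanged if the two times are swapped. The root is safe at both times with probability $x-g(s)$, and at neither with probability $1-x-g(s)$.

\begin{lemma}\label{lem:g}
We have $g(s)\le C\sqrt s$ for all $s>0$, and $g(s)\ge c\sqrt s$ if\/ $\delta/4\le s\le1$.
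\end{lemma}

\begin{proof}
The upper bound follows from~\eqref{eq:notgap}. For the lower bound, write $g=g(s)$, and call a vertex \emph{lost} if it is safe at time $0$ and unsafe at time $s$. The root is lost if it is safe at time $0$ and infected at time $s$. It is also lost if it is healthy at both times, one child is lost, $\ell-1$ children are safe at both times, and the rest are safe at neither. These events are disjoint, so
$$g\ge xp(1-e^{-s})+qe^{-s}\,b\binom{b-1}{\ell-1}g\,(x-g)^{\ell-1}(1-x-g)^{b-\ell}.$$
By~\eqref{eq:B} and~\eqref{eq:fixed}, the right-hand side is at least $cs+g-Cg(\sqrt\delta+g+s)$. Since $\sqrt\delta+g+s\le C\sqrt s$, the lemma follows.
\end{proof}

\section{The main estimate and an outline of the proof}\label{sec:outline}

Lemma~\ref{lem:g} compares two fixed times. Our main task is to prove that the same upper bound holds for an entire interval. Define
$$h(t):=\P\big(\text{the root is safe at time $0$, and unsafe at some time in $[0,t)$}\big).$$

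\begin{theorem}\label{thm:h}
We have $h(t)\le C\sqrt t$ for every $t>0$ and every $0\le\delta\le p_*/2$.
\end{theorem}

This does not follow from any estimate on $g$, since a dense collection of extremely short gaps would have almost no effect on $g$. To rule out such gaps, we shall try to write down a recursion for $h$.

At criticality the terms that are linear in $h$ cancel, because $q_*B'(x_*)=1$, and so everything depends on the quadratic terms. Here the recursion does not close. If exactly $\ell+1$ children are safe at time $0$, and two of them fail during $[0,t)$, then the fate of the parent depends on whether they fail \emph{at the same time}. We therefore take two independent copies of the process, and define
$$J(t):=\P\big(\text{both roots are safe at time $0$, and both are unsafe at some $\tau\in[0,t)$}\big).$$
In Lemma~\ref{lem:recursion} we show that $h(t)^2\le C(J(t)+t)$ as long as $h(t)$ is small. The trivial bound $J(t)\le h(t)^2$ is of no use here; we need a bound that is linear in $h$.

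To see where such a bound might come from, note that we expect the first copy to have about $t/\sqrt s$ gaps of length roughly $s$ in $[0,t)$. The second copy changes its state near a given one of these with probability about $h(s)$. Even if $h(s)=O(\sqrt s)$, each scale $s$ thus contributes about $t$ to the union bound, and the sum over scales diverges. In this sense the problem is exactly borderline: we are asking whether two independent sets of dimension $1/2$ meet.

We overcome this by counting only those gaps that are not close to a larger gap. The key fact, proved in Section~\ref{sec:gaps}, is that a short gap is usually transmitted to the root along a very long path of pivotal vertices. Disjoint segments of this path have independent chances of creating gaps at each of the larger scales. This gains a constant factor per scale, which is enough to make the sum converge.

\section{Short gaps lie close to long gaps}\label{sec:gaps}

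Let $M\ge16$ be a large integer, depending only on $d$ and $r$, which will be chosen in the proof of Claim~\ref{clm:hit}. Given $t>0$, set $s_k:=tM^{-k}$. The \emph{cells of level $k$} are the intervals $[is_k,(i+1)s_k)$ with $0\le i<M^k$. Each is the union of $M$ cells of level $k+1$, which we call its \emph{parts}.

\begin{definition}
A cell is \emph{cracked} if it is not a gap, but one of its parts is a gap. It is \emph{maximally cracked} if, in addition, no larger cell containing it is cracked.
\end{definition}

This section is devoted to the following lemma, which is the heart of the paper.

\begin{lemma}\label{lem:cracked}
There exist $\theta,t_0\in(0,1)$, depending only on $d$ and $r$, such that if $t\le t_0$ and $I$ is a cell of level $k$, then
$$\P\big(I\text{ is maximally cracked}\big)\le C\theta^k\sqrt{s_k}.$$
\end{lemma}

\begin{proof}
Let $\eta\in(0,1)$ be a small constant, to be chosen in the proof of Claim~\ref{clm:spoiled}, and set $t_0:=\eta^2$. Let $I_0\supset I_1\supset\dots\supset I_k=I$ be the cells containing $I$. Fix the left endpoint $\tau$ of one of the parts of $I$. For each $j<k$, choose a part $P_j$ of $I_j$ at distance at least $s_j/4$ from $\tau$; either the first or the last part will do. Define the events
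\begin{align*}
E&:=\{\text{the root is unsafe at time $\tau$, and $I$ is not a gap}\},\\
F&:=\{\text{none of $P_0,\dots,P_{k-1}$ is a gap}\}.
\end{align*}
If $I$ is maximally cracked, then none of the cells $I_j$ is a gap, and so $E\cap F$ holds for one of the $M$ choices of $\tau$. It therefore suffices to prove that
\begin{equation}\label{eq:EF}
\P(E\cap F)\le C\theta^k\sqrt{s_k}.
\end{equation}

Set $\eps:=\P(E)$, and recall from~\eqref{eq:notgap} that $\eps\le Cs_k/\sqrt{\delta+s_k}$. Provided that $\theta\ge M^{-1/8}$, this already gives~\eqref{eq:EF} if $k\le1$ or $\delta\ge M^{k/4}s_k$. So assume that neither holds, and set $k':=\lfloor k/2\rfloor$. Then
\begin{equation}\label{eq:scales}
s_{k'}\ge\delta\qquad\text{and}\qquad\frac{\delta+s_k}{s_{k'}}\le2M^{-k/4}.
\end{equation}
Let $n_0:=0$, and for $1\le j\le k'$ define
$$n_j:=\big\lceil\eta/\sqrt{s_j}\,\big\rceil\qquad\text{and}\qquad D_j:=\{n_{j-1},\dots,n_j-1\}.$$
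Since $t\le\eta^2$ and $M\ge16$, we have
\begin{equation}\label{eq:D}
\frac{\eta}{2\sqrt{s_j}}\le|D_j|\le n_j\le\frac{2\eta}{\sqrt{s_j}}.
\end{equation}

Our first step is to find the long path mentioned in Section~\ref{sec:outline}.\footnote{The path plays the role of the spine of a size-biased branching process, see~\cite{LPP}.} Say that a vertex is \emph{firm} if it is safe at time $\tau$, \emph{dead} if $I$ is a gap for it, and \emph{marginal} otherwise. These three types have probabilities $x$, $1-x-\eps$ and $\eps$, respectively, and $E$ is the event that the root is marginal. Say that a vertex is \emph{simple} if it is healthy at time $\tau$, and has exactly $\ell-1$ firm children, one marginal child, and $b-\ell$ dead children. Observe that a simple vertex is marginal.

Set $N:=n_{k'}$, and let $S\subset E$ be the event that there is a path $v_0,v_1,\dots,v_N$, starting at the root, such that for each $i<N$ the vertex $v_i$ is simple and $v_{i+1}$ is its marginal child. The path is then unique. By the \emph{shape} we mean this path, together with the types of the other children of $v_0,\dots,v_{N-1}$, which we call \emph{side vertices}.

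Since simple vertices are marginal, a given shape occurs if and only if $v_0,\dots,v_{N-1}$ are healthy at time $\tau$, the side vertices have the prescribed types, and $v_N$ is marginal. These events depend on disjoint sets of vertices. Hence, conditional on the shape, the processes in the subtrees of the side vertices are independent, and each is conditioned only on the type of its root.

\begin{claim}\label{clm:spine}
$\P(E\setminus S)\le CM^{-k/8}\eps$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:spine}]
Summing over shapes gives $\P(S)=\lambda^N\eps$, where
$$\lambda:=q\,b\binom{b-1}{\ell-1}x^{\ell-1}(1-x-\eps)^{b-\ell}.$$
By~\eqref{eq:B} and~\eqref{eq:fixed}, we have $0\le1-\lambda\le C(\sqrt\delta+\eps)\le C\sqrt{\delta+s_k}$. It follows from~\eqref{eq:scales} and~\eqref{eq:D} that $1-\lambda^N\le N(1-\lambda)\le CM^{-k/8}$, as claimed.
\end{proof}

Let us now fix a shape, and write $\P'$ for the conditional measure. We say that a scale $j\in\{1,\dots,k'\}$ is
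\begin{itemize}
\item \emph{hit}, if $P_j$ is a gap for some firm child of a vertex $v_i$ with $i\in D_j$;
\item \emph{spoiled}, if $I_j$ is not a gap for some dead child of a vertex $v_i$ with $i<n_j$.
\end{itemize}
Suppose that $j$ is hit, at the vertex $v_i$ say, and is not spoiled. Then no dead child of $v_0,\dots,v_i$ is $W_{P_j}$-safe, and so at most $\ell-1$ children of $v_i$ are $W_{P_j}$-safe. Thus $P_j$ is a gap for $v_i$. For the same reason it is then a gap for $v_{i-1},\dots,v_0$ in turn. Hence
\begin{equation}\label{eq:hitspoiled}
\text{if $F$ holds, then every scale that is hit is spoiled.}
\end{equation}
The next two claims show that this is unlikely.

\begin{claim}\label{clm:hit}
$\P'(j\text{ is hit})\ge c\eta$ for each $1\le j\le k'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:hit}]
Let $\tau'\in P_j$, and note that $\delta/4\le s_j/4\le|\tau-\tau'|\le1$, by~\eqref{eq:scales}. By Lemma~\ref{lem:g} and~\eqref{eq:notgap}, the unconditional probability that a given vertex is firm and has $P_j$ as a gap is at least
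$$g\big(|\tau-\tau'|\big)-C\sqrt{|P_j|}\ge c\sqrt{s_j}-C\sqrt{s_j/M}.$$
The constants here do not depend on $M$, so we may choose $M$ such that this is at least $c\sqrt{s_j}/2$. Each $v_i$ with $i<N$ has a firm child, because $\ell\ge2$. The claim now follows from independence and~\eqref{eq:D}.
\end{proof}

\begin{claim}\label{clm:spoiled}
$\P'\big(\text{at least $k'/2$ scales are spoiled}\,\big)\le(0.9)^{k'}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:spoiled}]
Let $X_j$ be the number of $j'\in\{j,\dots,k'\}$ such that $I_{j'}$ is not a gap for some dead child of a vertex $v_i$ with $i\in D_j$. The variables $X_1,\dots,X_{k'}$ are independent under $\P'$, and their sum is at least the number of spoiled scales.

A dead vertex is unsafe at time $\tau$, and each vertex is dead with probability at least $p/e$. By~\eqref{eq:notgap}, the $\P'$-probability that $I_{j'}$ is not a gap for a given dead side vertex is therefore at most $C\sqrt{s_{j'}}$. Since the cells are nested, if $X_j\ge a\ge1$ then $j'=j+a-1$ is counted by $X_j$. Hence, by~\eqref{eq:D},
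$$\P'(X_j\ge a)\le C|D_j|\sqrt{s_{j+a-1}}\le C\eta\,4^{-a},$$
where $C$ does not depend on $\eta$. We may thus choose $\eta$ such that $\E'[2^{X_j}]\le1.2$ for every $j$. By Markov's inequality, $\P'(\sum_jX_j\ge k'/2)\le(1.2/\sqrt2)^{k'}\le(0.9)^{k'}$.
\end{proof}

Under $\P'$, the events $\{j\text{ is hit}\}$ are independent of one another. They are also independent of the set of spoiled scales, which depends only on the subtrees of the dead side vertices. By~\eqref{eq:hitspoiled} and the three claims, it follows that
$$\P(E\cap F)\le\Big(CM^{-k/8}+(0.9)^{k'}+(1-c\eta)^{k'/2}\Big)\eps.$$
Since $\eps\le C\sqrt{s_k}$, this proves~\eqref{eq:EF} for a suitable $\theta<1$, and hence the lemma.
\end{proof}

\section{Simultaneous failures}\label{sec:joint}

In this section we prove two inequalities relating $h$ and $J$, and then combine them to obtain Theorem~\ref{thm:h}. Set
$$K(t):=\sup_{0<s\le t}\frac{h(s)}{\sqrt s}.$$
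The first inequality is a consequence of Lemma~\ref{lem:cracked}.

\begin{lemma}\label{lem:J}
If $t\le t_0$, then $J(t)\le Ct\big(1+K(t)\big)$.
\end{lemma}

\begin{proof}
Suppose that the event defining $J(t)$ occurs. Then some cell $I'$ is a gap in both copies, while $[0,t)$ is a gap in neither. In each copy, therefore, some cell containing $I'$ is cracked. Let $I$ be the largest cell containing $I'$ that is cracked in at least one copy, say the first. Then $I$ is maximally cracked in the first copy.

In the second copy $I$ is not a gap, since otherwise a strictly larger cell containing it would be cracked. However, the root of the second copy is unsafe at some time in $I$. For a given cell $I$ of level $k$, these two things happen with probability at most $C\sqrt{s_k}+h(s_k)$. Indeed, if the root is unsafe at the left endpoint of $I$ then we use~\eqref{eq:notgap}, and otherwise we use the definition of $h$.

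The copies are independent, and there are $t/s_k$ cells of level $k$. By Lemma~\ref{lem:cracked}, it follows that
$$J(t)\le C\sum_{k\ge0}\frac t{s_k}\cdot\theta^k\sqrt{s_k}\cdot\big(\sqrt{s_k}+h(s_k)\big)\le Ct\big(1+K(t)\big),$$
as required.
\end{proof}

The second inequality comes from expanding the recursion to second order.

\begin{lemma}\label{lem:recursion}
There exists $h_0>0$, depending only on $d$ and $r$, such that if $h(t)\le h_0$, then
$$h(t)^2\le C\big(J(t)+t\big).$$
\end{lemma}

\begin{proof}
Write $h=h(t)$ and $J=J(t)$. Call a vertex \emph{steady} if it is safe throughout $[0,t)$, and \emph{shaky} if it is safe at time $0$ but is not steady. These events have probabilities $x-h$ and $h$, respectively. The root is healthy throughout $[0,t)$ with probability at least $q-t$. In that case it is steady if either of the following disjoint events occurs:
\begin{itemize}
\item at least $\ell$ of its children are steady;
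\item exactly $\ell-1$ of its children are steady, exactly two are shaky, and these two are never simultaneously unsafe during $[0,t)$.
\end{itemize}
By~\eqref{eq:B} and Taylor's theorem, the first event has probability
$$B(x-h)=B(x)-B'(x)h+\binom b2\big(\pi_{\ell-2}(x)-\pi_{\ell-1}(x)\big)h^2+O(h^3).$$
Since $0\le J\le h^2$, the second has probability
$$\binom b2\binom{b-2}{\ell-1}(x-h)^{\ell-1}(1-x)^{b-\ell-1}(h^2-J)=\binom b2\pi_{\ell-1}(x)(h^2-J)+O(h^3).$$
Recalling that $qB(x)=x$ and $qB'(x)\le1$, we obtain
$$x-h\ge x-h+q\binom b2\big(\pi_{\ell-2}(x)h^2-\pi_{\ell-1}(x)J\big)-O(h^3+t).$$
As $\pi_{\ell-2}(x)$ is bounded away from zero, this gives $h^2\le C(J+t+h^3)$. The last term can be absorbed into the left-hand side if $h_0$ is small enough.
\end{proof}

Together, these lemmas give $K^2\le C(1+K)$. This is only useful if we know that $K$ is finite, and it is for this reason that we have allowed $\delta$ to be positive.

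\begin{proof}[Proof of Theorem~\ref{thm:h}]
Suppose first that $\delta>0$. If $s\le\delta$, then each vertex is healthy throughout $[0,s)$ with probability at least $q-s\ge q_*$, and so
$$h(s)\le x(q)-x(q-s)\le C\sqrt s,$$
by~\eqref{eq:fixed}. In particular, $K(t)$ is finite for every $t$, and $h(s)\to0$ as $s\to0$.

Let $t\le t_0$ be such that $h(t)\le h_0$. Since $h$ and $K$ are non-decreasing, Lemmas~\ref{lem:J} and~\ref{lem:recursion} give $h(s)^2\le Cs(1+K(t))$ for every $s\le t$, and hence $K(t)^2\le C(1+K(t))$. There is therefore a constant $C_1$, independent of $\delta$, such that
\begin{equation}\label{eq:bootstrap}
t\le t_0\quad\text{and}\quad h(t)\le h_0\qquad\Rightarrow\qquad K(t)\le C_1.
\end{equation}
Choose $0<t_1\le t_0$ with $2C_1\sqrt{t_1}\le h_0$. Considering the intervals $[0,t)$ and $[t/2,3t/2)$, we see that $h(3t/2)\le2h(t)$. Thus, by~\eqref{eq:bootstrap}, if $t\le t_1$ and $h(t)\le h_0$, then also $h(3t/2)\le h_0$. Starting from $t=(2/3)^it_1$ with $i$ large, and iterating, we find that $h(t_1)\le h_0$, and so $K(t_1)\le C_1$. Since $h\le1$, this proves the theorem for $\delta>0$.

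Finally, let us deduce the case $\delta=0$. For each $n$, the event that the root is $(W_s,n)$-safe for all $s\in[0,t)$ depends on finitely many vertices, and so its probability is continuous in $q$. This probability is at least $x_*-C\sqrt t$ for every small $\delta>0$, and hence also for $\delta=0$. Letting $n\to\infty$ completes the proof.
\end{proof}

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:dim}}\label{sec:proofs}

Throughout this section $p=p_*$. Our main theorem now follows easily.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:h}, we may fix $t>0$ with $h(t)<x_*$. Choose infinitely many disjoint rooted $b$-ary branches of $T_d$, and recall that $\ell+1\le b$. In each branch, independently and with the same positive probability, the root is healthy throughout $[0,t)$ and has $\ell+1$ children that are safe throughout $[0,t)$. Almost surely this happens in some branch. By Observation~\ref{obs:safe}, the root of that branch lies outside $[A_s]$ for every $s\in[0,t)$. Since $\R$ is a countable union of translates of $[0,t)$, the theorem follows.
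\end{proof}

For the lower bound on the dimension of $Z$ we need one more estimate. Given $s>0$, let $E_s(u)$ be the event that $o$ lies in exactly one of $[A_u]$ and $[A_{u+s}]$. Using Lemma~\ref{lem:g}, fix $u_0\in(0,1)$ such that $g(u)\le\min\{x_*,1-x_*\}/2$ for all $u\le u_0$.

\begin{lemma}\label{lem:second}
If\/ $0<s,u\le u_0$, then
$$\P\big(E_s(0)\big)=\Theta(\sqrt s)\qquad\text{and}\qquad\P\big(E_s(0)\cap E_s(u)\big)\le\frac{Cs}{\sqrt u}.$$
\end{lemma}

\begin{proof}
Say that a vertex of a $b$-ary tree \emph{switches at $u$} if it is safe at exactly one of the times $u$ and $u+s$. By Observation~\ref{obs:safe}, if $E_s(u)$ holds, then either the clock of $o$ rings in $[u,u+s]$, or some neighbour of $o$ switches at $u$. This gives $\P(E_s(0))\le C\sqrt s$. On the other hand, arguing as in the proof of Lemma~\ref{lem:g}, we have
$$\P\big(E_s(0)\big)\ge q_*e^{-s}g(s)\big(x_*-g(s)\big)^\ell\big(1-x_*-g(s)\big)^{d-\ell-1}\ge c\sqrt s.$$

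Next, let $w$ be the probability that the root of the $b$-ary tree switches both at $0$ and at $u$. The probability that its clock rings in $[0,s]\cup[u,u+s]$, or that two different children each switch at $0$ or at $u$, is $O(s+g(s)^2)=O(s)$. If neither happens, and the root switches at both times, then it is healthy at time $0$ and some child switches at both times. Moreover, among the other $b-1$ children, exactly $\ell-1$ are safe at time $0$ and exactly $\ell-1$ are safe at time $u$.

By~\eqref{eq:B}, the probability that exactly $\ell-1$ of these $b-1$ children are safe at time $0$ is $B'(x_*)/b=1/(q_*b)$. The probability that this holds, and that only $\ell-2$ of them are safe at time $u$, is at least
$$g(u)\big(x_*-g(u)\big)^{\ell-2}\big(1-x_*-g(u)\big)^{b-\ell}\ge c\sqrt u.$$
It follows that $w\le Cs+(1-c\sqrt u)w$, and so $w\le Cs/\sqrt u$. The same division into cases at $o$ gives $\P(E_s(0)\cap E_s(u))\le Cs+dw$, which proves the lemma.
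\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
If $Z$ meets $[0,t]$, then during $[-t,2t)$ either the clock of $o$ rings, or some neighbour of $o$ is sometimes safe and sometimes unsafe. By Theorem~\ref{thm:h} and~\eqref{eq:notgap}, this has probability $O(\sqrt t)$. Conversely, $Z$ meets $[0,t]$ whenever $E_s(0)$ holds with $s=\min\{t,u_0\}$. By Lemma~\ref{lem:second}, this proves~$(a)$.

By~$(a)$, the expected number of dyadic intervals of length $2^{-k}$ that meet $Z\cap[0,1]$ is $O(2^{k/2})$. Hence $Z$ almost surely has dimension at most $1/2$.

For the lower bound we use the usual energy method, as in~\cite{HPS,SS}. Fix $0<\alpha<1/2$, and let $\mu_s$ be the random measure on $[0,u_0]$ with density $u\mapsto\1[E_s(u)]/\P(E_s(0))$. Its total mass has mean $u_0$. By Lemma~\ref{lem:second}, its $\alpha$-energy satisfies
$$\E\iint\frac{d\mu_s(u)\,d\mu_s(v)}{|u-v|^\alpha}\le C\int_0^{1}\!\!\int_0^{1}\frac{du\,dv}{|u-v|^{\alpha+1/2}}<\infty,$$
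uniformly in $s\le u_0$. The energy is at least the square of the mass. By the Paley--Zygmund and Markov inequalities, there is therefore a constant $C_\alpha$ such that, with probability bounded away from zero, $\mu_s$ has mass at least $u_0/2$ and $\alpha$-energy at most $C_\alpha$.

With positive probability this holds for $s=1/i$ for infinitely many integers $i$. A subsequential weak limit is then a non-zero measure of finite $\alpha$-energy. It is supported on $Z$, because each point outside $Z$ has a neighbourhood on which $\mu_s$ vanishes for all small $s$. By Frostman's criterion, $\dim Z\ge\alpha$ with positive probability. This event is invariant under time shifts, which act ergodically, so it holds almost surely. Letting $\alpha\to1/2$ proves~$(b)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:random}}\label{sec:random}

We shall show that percolation on $G=G_{n,d}$ is predicted, with arbitrarily small error, by the sign of a sum of local functions of $A$. Such a sum is asymptotically Gaussian, and its limiting law is the same for almost every $G$. Gaussian fluctuations at the threshold for the $k$-core, averaged over the graph, were established by Janson and Luczak~\cite{JL2}, and we shall use the exploration process from their paper~\cite{JL1}; see also~\cite{J09}. Until further notice we set
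$$p=p_*+an^{-1/2},$$
where $a\in\R$ is fixed. Let $f(A)$ be the indicator of the event that $A$ percolates.

\subsection{A local statistic}

Fix $m\ge1$, and let $G_m$ be the subgraph of $G$ induced by the complement of $A^{(m)}$. Then $A$ percolates if and only if the $(\ell+1)$-core of $G_m$ (its largest subgraph of minimum degree at least $\ell+1$) is empty. Let $N_k$ be the number of vertices of degree $k$ in $G_m$, and define
$$\Phi(y):=\sum_{k=0}^dN_k\,\phi_k(y),\qquad\text{where}\qquad\phi_k(y):=ky^2-\sum_{j>\ell}j\,\P\big(\Bin(k,y)=j\big).$$
The contribution of a vertex $v$ to $\Phi(y)$ is bounded for $y\in[0,1]$, and is determined by the ball of radius $m+1$ around $v$.

Let us compute its mean when this ball is a tree. Let $x_m(q)$ be the probability that the root of the $b$-ary tree is $(A^c,m)$-safe; this is the event that it is uninfected after $m$ steps of the process in that tree. An edge at $v$ belongs to $G_m$ if and only if both of its ends are $(A^c,m)$-safe in their own branches, which has probability $x_m(q)^2$. For $k>\ell$, the vertex $v$ has degree $k$ in $G_m$ if and only if $v\notin A$ and exactly $k$ of its neighbours are $(A^c,m)$-safe in their branches. Writing $z=x_m(q)y$, the mean contribution of $v$ is therefore
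\begin{equation}\label{eq:mean}
dz^2-q\sum_{j>\ell}j\,\P\big(\Bin(d,z)=j\big)=dz\big(z-qB(z)\big).
\end{equation}
The sequence $x_m(q_*)$ decreases strictly to $x_*$. We may thus define $t_m>0$ by $e^{-t_m}x_m(q_*)=x_*$, and then $t_m\to0$ as $m\to\infty$. Set
$$\Lambda_m(A):=n^{-1/2}\,\Phi(e^{-t_m})\qquad\text{and}\qquad f_m(A):=\1\big[\Lambda_m(A)>0\big].$$

Say that a sequence of $d$-regular multigraphs on $n$ vertices is \emph{tree-like} if, for each fixed radius, all but $o(\sqrt n)$ of the balls of that radius are trees. Set $\kappa:=dx_*B(x_*)$.

\begin{lemma}\label{lem:clt}
Along any tree-like sequence, each finite collection of the variables $\Lambda_m(A_t)$ converges jointly to a Gaussian vector whose law does not depend on the sequence. The limit of $\Lambda_m(A)$ has mean $\kappa a$, and its variance $\sigma_m^2$ does not depend on $a$ and is at least $\kappa^2p_*q_*$. For fixed $m$, the limiting correlation of $\Lambda_m(A_0)$ and $\Lambda_m(A_t)$ tends to $1$ as $t\to0$.
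\end{lemma}

\begin{proof}
We use the following central limit theorem (see~\cite{J88}): if $S_n$ is a sum of $n$ uniformly bounded variables with a dependency graph of bounded degree, and $\operatorname{Var}(S_n)/n\to\sigma^2$, then $(S_n-\E S_n)/\sqrt n$ converges in law to $N(0,\sigma^2)$. This applies to every linear combination of the variables $\sqrt n\,\Lambda_m(A_t)$. The limiting covariances are finite sums of covariances of local functions on $T_d$ at $p=p_*$, and in particular they are continuous in $t$.

By Lemma~\ref{lem:fixed}, the right-hand side of~\eqref{eq:mean} vanishes at $(z,q)=(x_*,q_*)$, and so does its derivative in $z$. Its derivative in $q$ is $-\kappa$ there. Hence
$$\E[\Lambda_m]=\kappa a+o(1)\qquad\text{and}\qquad\frac{d}{dp}\E[\Lambda_m]=\big(\kappa+o(1)\big)\sqrt n.$$
The latter derivative is equal to $\operatorname{Cov}(\Lambda_m,|A|)/(pq)$, and $\operatorname{Var}(|A|)=pqn$. The lower bound on $\sigma_m^2$ now follows from the Cauchy--Schwarz inequality.
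\end{proof}

We shall use two standard facts about the configuration model~\cite{Bol}: it is simple with probability bounded away from zero, in which case it is distributed as $G_{n,d}$, and the expected number of cycles of each fixed length is bounded. In particular, Lemma~\ref{lem:clt} holds in probability for the conditional law given $G=G_{n,d}$.

\subsection{Predicting percolation}

The next lemma says that, when $m$ is large, the first $m$ steps almost determine whether the process passes through the bottleneck at $x_*$. The probability in its statement is over both $G$ and $A$.

\begin{lemma}\label{lem:annealed}
There is a sequence of positive numbers $e_m\to0$ such that
$$\limsup_{n\to\infty}\P\big(f(A)\ne f_m(A)\big)\le e_m$$
for every $m\ge1$ and $a\in\R$.
\end{lemma}

\begin{proof}
We may assume that $2t_m\le1$. By Lemma~\ref{lem:clt}, we have $\P(|\Lambda_m|\le\xi)\le C\xi+o(1)$ for each $\xi>0$. It will therefore suffice to prove that
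\begin{equation}\label{eq:annealed}
\P\big(f\ne f_m\text{ and }|\Lambda_m|>\xi\big)\le Ct_m/\xi^2+o(1),
\end{equation}
since we may then take $\xi=t_m^{1/3}$. It is enough to do so in the configuration model. Reveal the sets $A^{(0)},\dots,A^{(m)}$ in turn, together with all edges that meet them, and condition on this information. The numbers $N_k$ are now fixed, and the remaining $D=\sum_kkN_k$ half-edges are matched uniformly at random.

We find the core by the method of~\cite{JL1}. Give the remaining half-edges independent exponential lifetimes of mean $1$. Call a vertex, and its half-edges, \emph{light} if it has at most $\ell$ living half-edges, and \emph{heavy} otherwise. Begin by removing a light half-edge. Whenever a living half-edge dies, match it to the one last removed, and remove another living light half-edge. Stop at the first time $\tau$ at which there is none to remove. The heavy vertices at time $\tau$ form the $(\ell+1)$-core.

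Let $U_k(t)$ be the number of vertices with exactly $k$ half-edges of lifetime greater than $t$. Up to time $\tau$, the number of heavy half-edges is $H(t):=\sum_{k>\ell}kU_k(t)$. The total number $L(t)$ of living half-edges starts at $D-1$, and jumps down by $2$ at rate $L(t)$. We count the last, impossible, removal as having been made, and let $L$ continue as the same Markov chain until it reaches $-1$. Then
$$\tau=\inf\{t\ge0:L(t)<H(t)\},$$
and the core has $H(\tau)$ half-edges.

The chains $L$ and $(U_0,\dots,U_d)$ have bounded jumps and total jump rate at most $dn$. Their drifts are linear, apart from a bounded error when $L=-1$. Moreover $De^{-2t}-\E[H(t)]=\Phi(e^{-t})$. By Doob's and Gr\"onwall's inequalities, it follows that $Y(t):=L(t)-H(t)-\Phi(e^{-t})$ satisfies
\begin{equation}\label{eq:Y}
\E\Big[\sup_{t\le T}Y(t)^2\Big]\le Ce^{CT}(nT+1)
\end{equation}
for each $T>0$. The same bound holds for $H(t)-\E[H(t)]$.

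Let us now remove the conditioning. There exists $\beta>0$ such that, with high probability, the configuration model has no non-empty subgraph of minimum degree at least $3$ with fewer than $\beta n$ vertices (see~\cite[Lemma~5.1]{JL1} and the remark following it). Fix $T\ge1$ with $2de^{-T}<\beta$, so that $H(T)<\beta n$ with high probability. By~\eqref{eq:Y}, outside an event of probability $Ct_m/\xi^2+o(1)$ we have
\begin{equation}\label{eq:Ysmall}
\sup_{t\le2t_m}|Y(t)|\le\frac{\xi\sqrt n}{2}\qquad\text{and}\qquad\sup_{t\le T}|Y(t)|\le n^{2/3}.
\end{equation}

Each $N_k$ is a sum of local functions, and so it differs by $O_{\P}(\sqrt n)$ from $n$ times the corresponding probability on $T_d$ at $p=p_*$.\footnote{We write $O_{\P}(1)$ for a tight sequence of random variables. In this paragraph the bounds, and the constant $c'$, may depend on $m$, $a$ and $T$.} By~\eqref{eq:mean}, we may therefore write
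$$\Phi(y)=n\cdot dz\big(z-q_*B(z)\big)+\sqrt n\,Q(y),\qquad\text{where}\qquad z=x_m(q_*)y,$$
and $Q$ is a polynomial of degree at most $d$ whose coefficients are $O_{\P}(1)$. Note that $Q(e^{-t_m})=\Lambda_m$. By Lemma~\ref{lem:fixed}, there exists $c'>0$ such that, uniformly for $t\le T$,
\begin{align}
\Phi(e^{-t})&\ge2c'n(t-t_m)^2+\sqrt n\,\Lambda_m-O_{\P}(\sqrt n)\,|t-t_m|\nonumber\\
&\ge c'n(t-t_m)^2+\sqrt n\,\Lambda_m-O_{\P}(1).\label{eq:parabola}
\end{align}

Suppose that~\eqref{eq:Ysmall} holds, and let us ignore events of probability $o(1)$. If $\Lambda_m>\xi$, then~\eqref{eq:parabola} gives $L(t)>H(t)$ for all $t\le T$. Hence $\tau>T$ and $H(\tau)\le H(T)<\beta n$. Since $\ell+1\ge3$, the core is empty, and $A$ percolates. If $\Lambda_m<-\xi$, then $L(t_m)<H(t_m)$. Hence $\tau\le t_m$ and
$$H(\tau)\ge H(t_m)=\big(dx_*^2+o(1)\big)n,$$
so $A$ does not percolate. This proves~\eqref{eq:annealed}, and hence the lemma.
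\end{proof}

Markov's inequality would now give a conclusion for all but a small proportion of graphs. To make this proportion tend to zero, we compare two different values of $m$.

\begin{lemma}\label{lem:quenched}
For each $m\ge1$ and $a\in\R$, with high probability $G=G_{n,d}$ satisfies
$$\P\big(f(A)\ne f_m(A)\mid G\big)\le2e_m.$$
\end{lemma}

\begin{proof}
Let $m'$ be so large that $e_{m'}+\sqrt{e_{m'}}<e_m$. By Lemma~\ref{lem:clt}, $\P(f_m\ne f_{m'}\mid G)$ converges in probability to a constant. Taking expectations, we see from Lemma~\ref{lem:annealed} that this constant is at most $e_m+e_{m'}$. By Markov's inequality, we also have $\P(f\ne f_{m'}\mid G)\le\sqrt{e_{m'}}$ outside an event of probability $\sqrt{e_{m'}}+o(1)$. The inequality in the lemma therefore fails with probability at most $\sqrt{e_{m'}}+o(1)$, and we may take $m'$ arbitrarily large.
\end{proof}

We are now ready to prove our last theorem.

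\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\Psi$ denote the standard normal distribution function. By Lemmas~\ref{lem:clt} and~\ref{lem:quenched}, for each $m$ and $a$ we have, with high probability,
\begin{equation}\label{eq:profile}
\big|\P(A\text{ percolates}\mid G)-\Psi(\kappa a/\sigma_m)\big|\le3e_m.
\end{equation}
Balogh and Pittel~\cite{BPi} proved that if $\sqrt n\,(p-p_*)\to\infty$, then $A$ percolates on $G_{n,d}$ with high probability. Hence there is a fixed $a_0>0$ for which the probability of percolation has upper limit at least $0.9$. Applying~\eqref{eq:profile} with $a=a_0$, we deduce that the sequence $(\sigma_m)$ is bounded. Now apply~\eqref{eq:profile} with $a=\pm\gamma$ and $m$ large. With high probability, the conditional probability of percolation is greater than $1/2$ in the first case, and less than $1/2$ in the second. This proves~$(a)$.

Since $\gamma$ was arbitrary, $\sqrt n\,(p_c(G)-p_*)\to0$ in probability. The total variation distance between the laws of $(A_0,A_t)$ at $p=p_c(G)$ and at $p=p_*$ therefore tends to zero in probability. So it suffices to prove~$(b)$ with $p=p_*$, and with $\gamma/2$ in place of $\gamma$.

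Choose $m$ with $e_m\le\gamma/16$. By Lemma~\ref{lem:clt}, there exists $t>0$ such that, with high probability, $\P(f_m(A_0)\ne f_m(A_t)\mid G)\le\gamma/4$. By Lemma~\ref{lem:quenched}, it follows that
$$\P\big(f(A_0)\ne f(A_t)\mid G\big)\le\frac\gamma4+4e_m\le\frac\gamma2$$
with high probability, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPP} J.~Balogh, Y.~Peres and G.~Pete, \emph{Bootstrap percolation on infinite trees and non-amenable groups}, Combin. Probab. Comput. \textbf{15} (2006), 715--730.

\bibitem{BPi} J.~Balogh and B.~Pittel, \emph{Bootstrap percolation on the random regular graph}, Random Structures Algorithms \textbf{30} (2007), 257--286.

\bibitem{BaP} Z.~Bartha and G.~Pete, \emph{Noise sensitivity in bootstrap percolation}, arXiv:1509.08454.

\bibitem{BKS} I.~Benjamini, G.~Kalai and O.~Schramm, \emph{Noise sensitivity of Boolean functions and applications to percolation}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 5--43.

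\bibitem{BS} M.~Biskup and R.H.~Schonmann, \emph{Metastable behavior for bootstrap percolation on regular trees}, J. Stat. Phys. \textbf{136} (2009), 667--676.

\bibitem{Bol} B.~Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the number of labelled regular graphs}, European J. Combin. \textbf{1} (1980), 311--316.

\bibitem{CLR} J.~Chalupa, P.L.~Leath and G.R.~Reich, \emph{Bootstrap percolation on a Bethe lattice}, J. Phys. C \textbf{12} (1979), L31--L35.

\bibitem{FS} L.R.G.~Fontes and R.H.~Schonmann, \emph{Bootstrap percolation on homogeneous trees has 2 phase transitions}, J. Stat. Phys. \textbf{132} (2008), 839--861.

\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm, \emph{The Fourier spectrum of critical percolation}, Acta Math. \textbf{205} (2010), 19--104.

\bibitem{HPS} O.~H\"aggstr\"om, Y.~Peres and J.E.~Steif, \emph{Dynamical percolation}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{33} (1997), 497--528.

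\bibitem{J88} S.~Janson, \emph{Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs}, Ann. Probab. \textbf{16} (1988), 305--312.

\bibitem{J09} S.~Janson, \emph{On percolation in random graphs with given vertex degrees}, Electron. J. Probab. \textbf{14} (2009), 86--118.

\bibitem{JL1} S.~Janson and M.J.~Luczak, \emph{A simple solution to the $k$-core problem}, Random Structures Algorithms \textbf{30} (2007), 50--62.

\bibitem{JL2} S.~Janson and M.J.~Luczak, \emph{Asymptotic normality of the $k$-core in random graphs}, Ann. Appl. Probab. \textbf{18} (2008), 1085--1137.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres, \emph{Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes}, Ann. Probab. \textbf{23} (1995), 1125--1138.

\bibitem{PSS} Y.~Peres, O.~Schramm and J.E.~Steif, \emph{Dynamical sensitivity of the infinite cluster in critical percolation}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 491--514.

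\bibitem{PSW} B.~Pittel, J.~Spencer and N.~Wormald, \emph{Sudden emergence of a giant $k$-core in a random graph}, J. Combin. Theory Ser. B \textbf{67} (1996), 111--151.

\bibitem{SS} O.~Schramm and J.E.~Steif, \emph{Quantitative noise sensitivity and exceptional times for percolation}, Ann. of Math. \textbf{171} (2010), 619--672.

\bibitem{SLC} J.M.~Schwarz, A.J.~Liu and L.Q.~Chayes, \emph{The onset of jamming as the sudden emergence of an infinite $k$-core cluster}, Europhys. Lett. \textbf{73} (2006), 560--566.

\bibitem{SBT} M.~Sellitto, G.~Biroli and C.~Toninelli, \emph{Facilitated spin models on Bethe lattice: bootstrap percolation, mode-coupling transition and glassy dynamics}, Europhys. Lett. \textbf{69} (2005), 496--502.

\end{thebibliography}

\end{document}
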